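\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Hp{{\mathbb H}}
\def\A{{\mathcal A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Exact bounds for cubic perturbations of non-symmetric\\ elliptic Hamiltonian vector fields of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit cycles which bifurcate from the period annuli of $H=\frac12y^2+U(x)$, where $U$ is a non-symmetric quartic with three real critical points, under arbitrary cubic perturbations linear in the small parameter. Gavrilov and Iliev bounded their number by 7 in the saddle-loop case and by 8 in the exterior eight-loop case. We prove that the exact bounds are 6 and 7.

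For the related Abelian integrals with polynomial coefficients of degree $n$, the known bounds were $4n+3$ and $4n+4$. In the saddle-loop case we find the maximal number of zeroes for every $n$: it is $3n+2$ for even $n$ and $3n+3$ for odd $n$. In the exterior eight-loop case we show that it is $[7n/2]+4$ or $[7n/2]+5$, and that the first value holds for $n\le2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A non-symmetric elliptic Hamiltonian of degree four with three real critical points can be brought to the form
\begin{equation}\label{ham}
H=\tfrac12y^2+U(x),\qquad U=\tfrac12x^2-\tfrac23x^3+\tfrac a4x^4,
\end{equation}
in one of two ranges of the parameter:
$$\begin{array}{ll}
a<0 & \mbox{saddle-loop (one period annulus),}\\
\frac89<a<1 & \mbox{eight-loop (two interior annuli and an exterior one).}
\end{array}$$
Given cubic polynomials $X,Y$, consider the system
\begin{equation}\label{per}
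\dot x=H_y+\varepsilon X(x,y),\qquad \dot y=-H_x+\varepsilon Y(x,y).
\end{equation}
Fix a period annulus formed by ovals $\delta(h)\subset\{H=h\}$, $h\in\Sigma$. The limit cycles which bifurcate from the open annulus are controlled by the zeroes of the first non-zero coefficient of the displacement map $\varepsilon M_1(h)+\varepsilon^2M_2(h)+\ldots$ Put $I_k(h)=\oint_{\delta(h)}x^ky\,dx$ and
$$\A_n=\{\alpha I_0+\beta I_1+\gamma I_2:\ \alpha,\beta,\gamma\in\R[h]\ \mbox{ of degree at most } n\}.$$

Our starting point is the paper of Gavrilov and Iliev \cite{GI}. They proved that $\dim\A_n=3n+3$, that the first non-zero $M_k$ always belongs to $\A_1$, and that each element of $\A_1$ is the function $M_2$ of a perturbation with $M_1\equiv0$. They then bounded the number of zeroes in $\Sigma$ of a non-zero element of $\A_n$ by $3n+2$ in the interior eight-loop case, by $4n+3$ in the saddle-loop case and by $4n+4$ in the exterior eight-loop case. This gives at most 5, 7 and 8 limit cycles. The first bound is exact. In the saddle-loop case they found six limit cycles for $a$ near $-\frac89$. We settle the two remaining cases.

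\begin{theorem}\label{t1}
{\em (i)} In the saddle-loop case, the open period annulus produces at most six limit cycles of $(\ref{per})$.

{\em (ii)} In the eight-loop case, the open exterior annulus produces at most seven limit cycles of $(\ref{per})$.

Both bounds are attained for suitable $a$, $X$ and $Y$.
\end{theorem}

This is the case $n=1$ of two results on the spaces $\A_n$. Denote by $N_s(n)$ and $N_e(n)$ the maximal number of zeroes in $\Sigma$ of a non-zero element of $\A_n$ in the saddle-loop and the exterior eight-loop case, respectively. Zeroes are counted with multiplicity, and the maximum is also taken over $a$.

\begin{theorem}\label{t2}
$N_s(n)=3n+2$ if $n$ is even, and $N_s(n)=3n+3$ if $n$ is odd.
\end{theorem}

Thus, in the saddle-loop case, $\A_n$ is a Chebyshev space for all $a<0$ exactly when $n$ is even. Outside the eight-loop the number of zeroes grows faster than the dimension. Below, $[\,\cdot\,]$ is the integer part.

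\begin{theorem}\label{t3}
For every $n\ge0$,
$$[7n/2]+4\le N_e(n)\le[7n/2]+5 .$$
For $n\le2$ the lower bound is exact: $N_e(0)=4$, $N_e(1)=7$, $N_e(2)=11$.
\end{theorem}

The values $N_s(0)=2$ and $N_e(0)=4$ are due to Dumortier and Li \cite{DL1,DL4}. Cubic perturbations inside the symmetric eight-loop were studied by Iliev, Li and Yu \cite{ILY}. For $n\ge3$ we have not been able to decide between the two values left by Theorem \ref{t3}.

The plan is the following. In Section 2 we describe both cases by a single system of boundary relations. Section 3 contains the upper bounds. The lower bounds are obtained in Section 4, by a continuity argument in the parameter $a$.

\section{The Petrov module and its boundary values}

Let $V$ be a real quartic with a local minimum of value $0$, a maximum of value $b$ on its left, and a maximum of value $c>b$ on its right. In the saddle-loop case we take $V=U$, $t=h$. In the eight-loop case we take $V=h_s-U$, $t=h_s-h$, where $h_s$ is the saddle value. Up to an affine change of $x$ and a positive factor, every such $V$ arises in both ways. Put
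$$\Delta_-=(-\infty,0),\quad\Delta_0=(0,b),\quad\Delta_1=(b,c),\quad\Delta_2=(c,\infty),$$
and let $\Hp$ be the upper half-plane. Values on a cut are always limits from $\Hp$.

Let $P(x,t)$ be a real polynomial of degree at most 2 in $x$ and at most $n$ in $t$. For $t\in\Delta_0$, let $x_1<\dots<x_4$ be the roots of $V=t$ and define
$$f=\int_{x_2}^{x_3}\frac{P\,dx}{\sqrt{t-V}},\qquad
g_1=\int_{x_1}^{x_2}\frac{P\,dx}{\sqrt{V-t}},\qquad
g_2=\int_{x_3}^{x_4}\frac{P\,dx}{\sqrt{V-t}},$$
$$g=g_1+g_2,\qquad r=g_1-g_2,\qquad e=g+if .$$
Continued through $\Hp$ to $\Delta_-$, the function $e$ becomes $\int_{x_1}^{x_4}P\,dx/\sqrt{V-t}$. We also need the primitives
$$F=\int_0^tf,\quad G_1=\int_b^tg_1,\quad G_2=\int_c^tg_2,\quad G=G_1+G_2,\quad E=G+iF.$$
By the Picard--Fuchs system \cite[Section 4.1 and Lemma 1]{GI}, they are the integrals of $2\tilde P\sqrt{t-V}$, respectively $-2\tilde P\sqrt{V-t}$, over the same intervals, and $P\mapsto\tilde P$ is a linear bijection. Hence $\A_n$ is the space of the functions $F$ on $\Delta_0$ in the saddle-loop case, and the space of the functions $E$ on $\Delta_-$ in the exterior eight-loop case.

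By the Picard--Lefschetz formula, $f$ is holomorphic off $[b,\infty)$, $g_1$ and $g_2$ off $(-\infty,0]$, and $e$ off $[0,\infty)$. Each of them is real on the rest of $\R$. The functions
\begin{equation}\label{log}
f+\frac{g_1}{2\pi}\log(b-t)+\frac{g_2}{2\pi}\log(c-t)\qquad\mbox{and}\qquad g_k+\frac f{2\pi}\log t
\end{equation}
are holomorphic near $(0,\infty)$ and near $(-\infty,b)$, respectively. In particular
\begin{equation}\label{jump}
\Im f=\tfrac12g_1\ \mbox{ on }\Delta_1,\qquad \Im f=\tfrac12g\ \mbox{ on }\Delta_2,\qquad \Im g_k=-\tfrac12f\ \mbox{ on }\Delta_- .
\end{equation}
If $P\ne0$, none of $f,g_1,g,e$ vanishes identically. The function $r$ is a multiple of the residue at $x=\infty$, so it is a real polynomial of degree at most $n$.

At infinity $f$ and $g$ expand in descending powers of $t^{1/4}$. By (\ref{jump}), a term $t^\nu$ of $g$ corresponds to the term $-e^{-i\pi\nu}\sin(\pi\nu)\,t^\nu$ of $f$, and $\sin^2\pi\nu=\frac12$. So only exponents $\nu\in\pm\frac14+\mathbb Z$ occur, and
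\begin{equation}\label{inf}
g=g_\infty t^{n+1/4}+O(t^{n-1/4}),\qquad f=\tfrac{i-1}2g_\infty t^{n+1/4}+O(t^{n-1/4}).
\end{equation}
Here $g_\infty$ is a non-zero multiple of the coefficient of $x^2t^n$ in $P$. The primitives have the same properties, with $n+1$ in place of $n$.

Let $J,K,L$ be the functions $f,g,e$ for $P=1$; in this case $r=0$. Since $J$ and $iK/2$ are independent periods of a holomorphic form, they do not vanish and their ratio is not real. Hence $J>0$ on $(-\infty,b)$, $K>0$ on $(0,\infty)$, and $\Re J>0$ on $\Delta_1\cup\Delta_2$. Also $\Re K=L>0$ on $\Delta_-$. By (\ref{jump}) and the maximum principle,
\begin{equation}\label{signs}
\Re J>0,\quad\Im J\ge0,\quad\Re K>0,\quad\Im K\le0,\quad\Re L>0\qquad\mbox{in }\overline\Hp\setminus\{0,b,c\}.
\end{equation}
All three functions have exact order $t^{-1/4}$ at infinity.

As in \cite{GI}, we use the determinant $W=fK-gJ$. By (\ref{jump}) it is holomorphic off $[b,c]$, and $\Im W=\frac14rK$ on $\Delta_1$. Therefore
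\begin{equation}\label{W}
W=W_{\rm pol}+r\Phi,\qquad \Phi(t)=\frac1{4\pi}\int_b^c\frac{K(s)\,ds}{s-t},
\end{equation}
with a real polynomial $W_{\rm pol}$ of degree at most $n$. By (\ref{inf}), its coefficient at $t^n$ is a negative multiple of $g_\infty$. Let $Q(x)$ be a monic quadratic for which $r=0$, and let $\tilde J,\tilde K$ be its functions $f,g$. Then $\tilde JK-\tilde KJ$ is a non-zero constant.

We shall apply the argument principle in the following form, which is familiar from the theory of Hermite--Pad\'e approximation \cite{NS}.

\begin{lemma}\label{l1}
Let $\Delta$ be a closed real segment or half-line. Let $u\not\equiv0$ be holomorphic off $\Delta$, with $u(\bar t)=\overline{u(t)}$ and $u=O(|t|^\nu)$ at infinity. Assume that $u$ continues analytically from $\Hp$ through $\Delta$, except at finitely many points $t_0$, where $u=o(|t-t_0|^{-1})$. Let $u$ have $Z$ zeroes off $\Delta$, and let $\Im u$ change sign $S$ times on $\Delta$. Then
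$$Z\le S+\nu+1.$$
If $Z>S+\nu$, then $u\cdot(\Im u)'>0$ at each simple zero of $\Im u$ on $\Delta$.
\end{lemma}

\noindent{\bf Proof.} Let $T$ be a real polynomial whose zeroes are those of $u$. Choose a real polynomial $q$ of degree $S$ such that $v=uq/T$ has $\Im v\ge0$ on $\Delta$. If $Z>S+\nu+1$, Cauchy's theorem gives $\int_\Delta\Im v=0$. Then $u$ is a polynomial of degree at most $\nu<Z$, which is impossible. If $Z>S+\nu$ and $t_1$ is a simple zero of $\Im u$, Cauchy's formula for $v/(t-t_1)$ gives
$$\frac{uq'}T(t_1)=\frac1\pi\int_\Delta\frac{\Im v(s)}{(s-t_1)^2}\,ds>0 .$$
Since $\Im v\ge0$, we also have $(\Im u)'q'/T>0$ at $t_1$. $\Box$

\section{Zeroes of Abelian integrals}

Linear bounds for quartic elliptic Hamiltonians go back to Petrov \cite{P}, Zhao and Zhang \cite{ZZ} and Liu \cite{Liu}; see \cite{Y} for recent estimates for integrals of the third kind. The bounds in \cite{GI} come from the argument principle applied to $f/J$ or $e/L$, and then to $W$. The additional fact we exploit is that $g$ and $2g_1$ differ by a polynomial, so that their zeroes on different intervals can be counted together.

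\subsection{The saddle-loop case}

Since $F(0)=0$, the upper bounds in Theorem \ref{t2} follow from Rolle's theorem and the next statement.

\begin{proposition}\label{p1}
Let $P\ne0$. Let $f$ have $Z$ zeroes in $\C\setminus[b,\infty)$ and $m$ sign changes on $\Delta_-$.

{\em (i)} If $n$ is odd, then $Z\le3n+3+m$. If moreover $g_\infty=0$, then $Z\le3n+1+m$.

{\em (ii)} If $n$ is even, then $f$ has at most $3n+2$ zeroes in $\Delta_0$.
\end{proposition}

\noindent{\bf Proof.} Let $k_1$ and $k_2$ be the numbers of sign changes of $g_1$ on $\Delta_1$ and of $g$ on $\Delta_2$. Put $\kappa=1$ if $\Im f$ changes sign at $c$, and $\kappa=0$ otherwise. By Lemma \ref{l1},
\begin{equation}\label{s1}
Z\le n+1+k_1+k_2+\kappa,
\end{equation}
and $n+1$ can be replaced by $n$ if $g_\infty=0$. Next, (\ref{jump}) gives
\begin{equation}\label{der}
g^{(n+1)}(t)=2g_1^{(n+1)}(t)=\frac{(-1)^{n+1}(n+1)!}\pi\int_{-\infty}^0\frac{f(s)\,ds}{(t-s)^{n+2}} .
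\end{equation}
Up to a constant factor, this is the Laplace transform of $z^{n+1}\int_{-\infty}^0e^{zs}f(s)\,ds$. A Laplace transform has no more real zeroes than the original has sign changes \cite[Part V, Problem 80]{PS}. Applying this twice, we see that $g^{(n+1)}$ has at most $m$ positive zeroes. If $m_1$ of them lie in $\Delta_1$ and $m_2$ in $\Delta_2$, Rolle's theorem gives
\begin{equation}\label{s2}
k_1\le n+1+m_1,\qquad k_2\le n+1+m_2,\qquad m_1+m_2\le m .
\end{equation}

Equality in the first inequality means that each differentiation removes exactly one zero. Then $g_1$ and $g^{(n+1)}$ have the same sign just to the left of $c$. Likewise, equality in the second forces $g$ and $(-1)^{n+1}g^{(n+1)}$ to have the same sign just to the right of $c$. Equality in the third implies $g^{(n+1)}(c)\ne0$. Hence
\begin{equation}\label{s3}
\mbox{if }k_1+k_2=2n+2+m,\mbox{ then }\kappa=0\mbox{ for odd }n\mbox{ and }\kappa=1\mbox{ for even }n.
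\end{equation}
This proves the first claim of (i). If $g_\infty=0$, then $g^{(n)}$ has an additional zero at $+\infty$. So $k_2\le n+m_2$, with the same sign rule in case of equality. For odd $n$ this gives $k_1+k_2+\kappa\le2n+1+m$, and the second claim follows.

Now let $n$ be even, and suppose that $f$ has at least $3n+3$ zeroes in $\Delta_0$. By (\ref{s1}) and (\ref{s2}), $3n+3+m\le Z\le3n+4+m$. So all zeroes of $f$ are real, and
\begin{equation}\label{s4}
k_1+k_2+\kappa\ge2n+2+m,\qquad Z\ge n+1+k_1+k_2 .
\end{equation}
We claim that
\begin{equation}\label{s5}
\kappa=1,\qquad k_2\ge n+1,\qquad k_1\le3n+2 .
\end{equation}
The first claim follows from (\ref{s3}) and (\ref{s4}).

If $k_2\le n$, then $k_2=n$, $k_1=n+1+m$ and $g_\infty\ne0$. In this case $g^{(n+1)}$ has the sign of $g_\infty$ on $[c,\infty)$, and so does $g_1$ just to the left of $c$. As $k_2$ is even, $g$ has this sign just to the right of $c$. This contradicts $\kappa=1$.

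For the third claim, note that $\Im(f\bar J)$ equals $-\frac14(W-rJ)$ on $\Delta_1$ and $-\frac12W$ on $\Delta_2$. The function $W-rJ$ is holomorphic off $[c,\infty)$, with imaginary part $-\frac12rK$ on the cut. By Lemma \ref{l1}, each of $W$ and $W-rJ$ is zero or has at most $2n+1$ zeroes off its cut. The same lemma for $f/J$ now gives $Z\le5n+4$, and (\ref{s4}) gives $k_1\le3n+2$.

Let $R$ be a polynomial of degree $k_2$ with zeroes $y_j\in\Delta_2$, such that $\hat g=g/R\ge0$ on $\Delta_2$. Both $f/R$ and $\hat g$ are $O(t^{-3/4})$. By Cauchy's formula,
\begin{equation}\label{s6}
\frac fR(s)=\int\frac{d\varrho(t)}{t-s},\qquad \hat g(t)=\frac1\pi\int_{-\infty}^0\frac fR(s)\,\frac{ds}{t-s}.
\end{equation}
The real measure $\varrho$ has density $g_1/(2\pi R)$ on $\Delta_1$, density $\hat g/(2\pi)$ on $\Delta_2$, and atoms at the $y_j$. Let $T$ be the monic polynomial whose zeroes are those of $f$. By (\ref{s4}) and Cauchy's theorem for $fq/(RT)$,
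\begin{equation}\label{s7}
\int\frac qT\,d\varrho=0\qquad\mbox{for all polynomials }q\mbox{ of degree less than }k_1+2k_2 .
\end{equation}
All the atoms are negative. Otherwise we could take $q$ with simple zeroes at $c$ and at the sign changes of $g_1$ in $\Delta_1$, and with double zeroes at the negative atoms. The measure $q\,d\varrho$ would then have constant sign, contrary to (\ref{s7}).

To find the sign of the contribution of $\Delta_1$ to (\ref{s6}), we follow the classical proof of the Chebyshev--Markov--Stieltjes inequalities. Fix $s<0$ and put $\Psi(t)=T(t)/((t-s)R(t)^2)$. We first show that
$$\Psi^{(j)}>0\quad\mbox{on }\Delta_1,\qquad 0\le j\le3n+2 .$$
Let $T_0$ be a monic factor of $T$ of degree $3n+3$ with zeroes in $\Delta_0$. The $j$-th derivative of $T_0/(t-s)$ is a combination of $3n+4-j$ powers of $t-s$. By Descartes' rule it has at most $3n+3-j$ zeroes in $t>s$, and Rolle's theorem puts that many in $\Delta_0$. So it is positive on $\Delta_1$. All derivatives of the remaining factors $T/T_0$ and $R^{-2}$ are non-negative there, and the assertion follows.

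Let $p$, with $\deg p<k_1$, interpolate $\Psi$ at the sign changes of $g_1$ in $\Delta_1$. By Newton's formula and (\ref{s5}), $p\ge0$ on $\Delta_2$. Moreover, on $\Delta_1$ the difference $\Psi-p$ changes sign exactly at the nodes and is positive near $c$. As $\kappa=1$, the measure $\varrho$ is negative just to the left of $c$. Using (\ref{s7}) we obtain
$$\int_{\Delta_1}\frac{d\varrho}{t-s}=\int_{\Delta_1}\frac{\Psi R^2}T\,d\varrho\le\int_{\Delta_1}\frac{pR^2}T\,d\varrho=-\int_{\Delta_2}\frac{pR^2}T\,d\varrho\le0 .$$
Consequently $(f/R)(s)\le\frac1{2\pi}\int_c^\infty\hat g(z)\,dz/(z-s)$ for all $s<0$. Insert this in the second formula of (\ref{s6}), and use twice the identity $\int_0^\infty t^{-1/2}(t+s)^{-1}dt=\pi s^{-1/2}$:
$$\int_c^\infty\frac{\hat g(t)}{\sqrt t}\,dt\le\frac1{2\pi^2}\int_c^\infty\hat g(z)\int_0^\infty\!\!\int_0^\infty\frac{dt\,ds}{\sqrt t\,(t+s)(z+s)}\,dz=\frac12\int_c^\infty\frac{\hat g(z)}{\sqrt z}\,dz .$$
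The integral is finite and positive, so this is a contradiction. $\Box$

\subsection{The exterior eight-loop case}

The upper bound for $n=0$ is known \cite{DL4,GI}. The other upper bounds in Theorem \ref{t3} follow from Rolle's theorem and the next statement.

\begin{proposition}\label{p2}
Let $n\ge1$, $P\ne0$, and let $e$ have $Z$ zeroes in $\C\setminus[0,\infty)$.

{\em (i)} $2Z\le7n+8$.

{\em (ii)} If $n=2$, then $Z\le10$. If $n=1$, then $E$ has at most seven zeroes in $\Delta_-$.
\end{proposition}

\noindent{\bf Proof.} We count real zeroes by following disjoint level curves in $\Hp$, in the spirit of the nets of Eremenko and Gabrielov \cite{EG}. For $\lambda\in\{0,\frac13\}$ put
$$g_\lambda=g-\lambda r,\qquad W_\lambda=fK-g_\lambda J=W+\lambda rJ,\qquad\chi=W/r .$$
The zeroes of $r$ will be called {\em poles}.

Zeroes in an open set survive small perturbations, so we take $P$ generic in the following sense.
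\begin{itemize}
\item There are $n$ simple poles, different from $0,b,c$, and $g_\lambda W_\lambda\ne0$ at them.
\item The numbers $g_\infty$, $f(0)$, $W_\lambda(0)$ and the values of $g_\lambda$ and $G$ at $b,c$ are non-zero.
\item The positive zeroes of $g_\lambda$ and the real zeroes of $\Re W_\lambda$ are simple.
\item The level curves used below contain no critical points.
\end{itemize}
The last condition can be met by Sard's theorem. Indeed, adding to $P$ a linear function of $t$ changes $g$ at a given point of $\Hp$ by an arbitrary complex number, and adding a multiple of $rQ$ changes $\chi$ by a real constant.

\medskip
\noindent{\em Step 1. Two estimates of $Z$.} By (\ref{jump}),
\begin{equation}\label{tab}
\begin{array}{c|ccc}
&\Delta_0&\Delta_1&\Delta_2\\ \hline
\Re e& g&\frac34g_{1/3}&\frac12g\\[1mm]
\Im(e\bar L)&W&\frac34\Re W_{1/3}&\frac12W
\end{array}
\end{equation}
Let $\sigma$ and $\tau$ be the numbers of zeroes in the first and in the second row. By (\ref{log}) and (\ref{W}), $J\sim\Phi$ at $b$ and $J\sim-\Phi$ at $c$. So $\Re(\chi+\lambda J)$ tends to $+\infty$ at $b$ and to $-\infty$ at $c$, and $\Im(e\bar L)$ does not change sign at these points. Lemma \ref{l1} for $e/\sqrt{-t}$ and for $e/L$ gives
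\begin{equation}\label{e1}
Z\le n+2+\sigma,\qquad Z\le n+1+\tau .
\end{equation}

\medskip
\noindent{\em Step 2. An estimate of $\sigma$.} Consider
$$\Theta_\lambda=\frac{g_\lambda}{rK\sqrt{-t}}=\frac1{rJ\sqrt{-t}}\Big(f-\frac{W_\lambda}K\Big).$$
It is purely imaginary on $(0,\infty)$, and it has a non-zero imaginary limit at infinity. From each positive zero of $g_\lambda$ there issues a curve in $\Hp$ on which $\Theta_\lambda$ is real and $|\Theta_\lambda|$ increases. We call it a {\em $\lambda$-ray}. Distinct rays are disjoint in $\Hp$, because $\Theta_0-\Theta_{1/3}=1/(3K\sqrt{-t})$ is not real there, by (\ref{signs}).

On $\Delta_-$ we have $\Im(g_\lambda\bar K)=-W_\lambda$. So a $\lambda$-ray ends at a pole, at a zero of $W_\lambda$ in $\Delta_-$, or at $0$. A pole in $\Hp$ receives at most two $\lambda$-rays, and any real point at most one. At $0$ this needs a check. Along a small half-circle from $\Delta_0$ to $\Delta_-$, the argument of $\Theta_\lambda r(0)/f(0)$ decreases from $\pi/2$ to a small number with the sign of $-f(0)W_\lambda(0)$. Thus at most one $\lambda$-ray ends at $0$, and only if $f(0)W_\lambda(0)>0$.

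Take the $\sigma$ rays issuing from the zeroes in the first row of (\ref{tab}). Let $[s^-,s^+]$ be the convex hull of those ends of $\frac13$-rays which lie in $(-\infty,0]$. These rays start on $\Delta_1$, while the $0$-rays start outside it. By disjointness, no $0$-ray ends in $(s^-,s^+)$. Let $\Lambda=(s_1,s_2)$ be a slightly larger open interval, or $\Lambda=\emptyset$ if there are no such ends. Define on $\R$
$$w=\Re(\chi+\tfrac13J)\ \mbox{ on }\Lambda\cup\Delta_1,\qquad w=\chi\ \mbox{ elsewhere},$$
and let $\mu$ be the number of zeroes of $w$ in $\Delta_-$. Put $\iota_k=1$ if $w$ changes sign at its jump point $s_k$, and $\iota_k=0$ otherwise (or if $\Lambda=\emptyset$).

Let $B$ poles lie in $\Delta_-$. The other poles receive at most $2(n-B)$ rays, and the zeroes of $w$ in $\Delta_-$ at most $\mu$. There remain $B+1$ possible ends, namely $0$ and the poles in $\Delta_-$. Among them only $s^-$ and $s^+$ can receive two rays. If $s^-<s^+$ does, then $B\ge1$. If $s^+$ does, then either $s^+$ is a pole, or $s^+=0$ and $W_0(0)W_{1/3}(0)>0$; in both cases $\iota_2=0$. Therefore
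\begin{equation}\label{e2}
\sigma\le2n+2-\iota_2+\mu .
\end{equation}

\medskip
\noindent{\em Step 3. An estimate of $\tau+\mu$.} This is the number of real zeroes of $w$. Call a real zero or pole {\em rising} or {\em falling} according as $w$ increases or decreases near it. Let $\Gamma$ be the arc of the real projective line going from $c$ through $\infty$ to $b$. Let $n_\Gamma^+,n_\Gamma^-$ and $n_1^+,n_1^-$ be the numbers of rising and falling poles on $\Gamma$ and on $\Delta_1$. Let $n_c$ be the number of poles in $\Hp$. Finally, let $d$ be the number of falling zeroes on $\Gamma$, and $d'$ the number of rising zeroes on $\Delta_1$.

The function $w$ goes from $-\infty$ to $+\infty$ along $\Gamma$, and back along $\Delta_1$. It jumps up at $s_1$ and down at $s_2$. Comparing the sign changes in the two directions, we find that $w$ has
\begin{equation}\label{e3}
2d+n_\Gamma^+-n_\Gamma^-+1+\iota_2-\iota_1\ \mbox{ zeroes on }\Gamma,\qquad 2d'+n_1^--n_1^++1\ \mbox{ zeroes on }\Delta_1 .
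\end{equation}

On $\Delta_1$, $w$ coincides with $\tilde\chi=\chi+\frac13J-\frac i3K$, and $\Im\tilde\chi\le0$ on $\R$. From each rising zero on $\Delta_1$, follow the {\em ascending curve} on which $\Re\tilde\chi=0$ and $\Im\tilde\chi$ increases. It ends at a non-real or rising pole, and different curves end at different poles. Thus $d'\le n_c+n_\Gamma^++n_1^+$.

Similarly, $\Im(\chi+\lambda J)\ge0$ on $\R$. From each falling zero of $w=\chi+\lambda J$ on $\Gamma$, follow the {\em descending $\lambda$-curve} on which $\Re(\chi+\lambda J)=0$ and the imaginary part decreases. It ends at a non-real or falling pole, and each pole receives at most one curve for each $\lambda$. The descending curves are disjoint, since $\Re J>0$. They do not meet the ascending ones, since $\Im(\chi-\tilde\chi)=\frac13\Re L>0$ and $\Im J\ge0$.

Let $\theta$ be the number of poles in $\Delta_1$ which receive two descending curves. At such a pole the $\frac13$-curve, on which $\Re\chi<0$, arrives to the left of the $0$-curve. So the origin of the $0$-curve precedes that of the $\frac13$-curve on $\Gamma$. Two such poles would give four origins on $\Gamma$ of successive types $0,\frac13,0,\frac13$. This is impossible because $\Lambda$ is an interval. Hence $\theta\le1$ and $d\le2n_c+2n_\Gamma^-+n_1^-+\theta$. Now (\ref{e3}) yields
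\begin{equation}\label{e4}
\tau+\mu\le3n+2+2\theta+\iota_2-\iota_1 .
\end{equation}
Adding (\ref{e1}), (\ref{e2}) and (\ref{e4}), we get
\begin{equation}\label{e5}
2Z\le7n+7+2\theta-\iota_1 .
\end{equation}

\medskip
\noindent{\em Step 4. The case $2Z=7n+9$ does not occur.} In this case $\theta=1$, $\iota_1=0$, and all the preceding estimates are equalities. In particular:
\begin{itemize}
\item[(a)] each non-real or rising pole receives an ascending curve;
\item[(b)] each falling pole on $\Gamma$ receives two descending curves;
\item[(c)] each pole off $\Delta_-$ receives the maximal number of rays.
\end{itemize}
Let $t_0$ and $t_1$ be the origins of the $0$-curve and the $\frac13$-curve which have a common end on $\Delta_1$. These curves and the arc $(t_0,t_1)\subset\Gamma$, which contains $s_1$, bound a domain $\Omega$. No ascending curve enters $\Omega$. By (a) and (b), all poles in $\overline\Omega$ are real and falling, and have already received two curves. So an additional descending curve starting on $(t_0,t_1)$ would have nowhere to end. It follows that $\chi$ has no falling zero on $[s_1,t_1]$, and that $\chi+\frac13J$ has none on $(t_0,s_1]\cap\Delta_-$.

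Let $t_2$ be the last falling zero of $\chi$ on $[t_0,s_1)$. Since $\chi(t_1)<0$ and the arc has no rising poles, $\chi$ is finite and negative on $(t_2,t_1]$. As $\iota_1=0$, the function $\chi+\frac13J$ is negative at $s_1$, and hence on $[t_2,s_1]\cap\Delta_-$. It would be positive at $t_2$ if $t_2\in\Delta_-$. Therefore $t_2\in\Delta_2$, and $(-\infty,s^-)$ contains neither poles nor zeroes of $W_{1/3}$.

At $t_2$ we have $e/L=g/K$. The second part of Lemma \ref{l1} gives $gW'>0$ there, so $g/r<0$ at $t_2$. On the other hand $\chi(\infty)<0$, so $g/r\to+\infty$ as $t\to+\infty$. Thus $g_{1/3}$ has a zero in $(t_2,\infty)$. By (c) and disjointness, the $\frac13$-ray from this zero must end in $(-\infty,s^-)$, where there is no possible end. This proves (i).

\medskip
\noindent{\em Step 5. Small $n$.} Step 3 is also valid with $\Lambda=\emptyset$, and then $d\le n_c+n_\Gamma^-+n_1^-$. With (\ref{e1}) this gives the bound $Z\le4n+3$ of \cite{GI}. Suppose that $Z=4n+3$. Then $n=n_\Gamma^++n_1^-$, and $W$ has no zero in $\Delta_-$. The second row of (\ref{tab}) has $n+1+n_1^-$ zeroes in $\Delta_0\cup\Delta_2$ and $2n+1-n_1^-$ zeroes in $\Delta_1$. By Lemma \ref{l1} for $g/K$, the function $g$ has at most $n+1$ zeroes.

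By the second part of that lemma, the signs of $e/L$ at the $\tau$ zeroes alternate. The last sign is that of $W$ near $+\infty$, which is opposite to $g_\infty$. At the zeroes outside $\Delta_1$ we have $e/L=g/K$. So $g$ has at least $n+n_1^-$ sign changes, and at least $n+1+n_1^-$ if $n_1^-$ is odd. This forces $n_1^-=0$. Then $\theta=0$, and (\ref{e5}) gives $n\le1$. The claim for $n=2$ follows.

Finally, let $n=1$ and suppose that $E$ has eight zeroes in $\Delta_-$. After the perturbation, $E$ has at least eight zeroes off $[0,\infty)$, and $Z=7$. The only pole is rising, so $\chi$ and $\chi+\frac13J$ are increasing on $\Delta_-$, away from that pole. Since $\chi$ has no zero in $\Delta_-$, the function $\chi+\frac13J$ has at most one. By Lemma \ref{l1}, $g_{1/3}$ has at most three zeroes.

Let $z_0\le2$ be the number of positive zeroes of $g$, and $z_1\le3$ the number of zeroes of $g_{1/3}$ in $\Delta_1$. The functions $g$ and $g_{1/3}$ have equal signs near $0$ and near $+\infty$, so $z_1=3$ implies $z_0=1$. Hence $\sigma\le z_0+z_1\le4$, and the first inequality in (\ref{e1}) is an equality. This means that $g$ has no zero in $\Delta_1$ and that $gg_{1/3}<0$ at both $b$ and $c$. So $z_1$ is even.

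The function $\Re E$ is continuous and is given by the analogue of (\ref{tab}). By Lemma \ref{l1} for $E/\sqrt{-t}$, it has at least six sign changes on $(0,\infty)$. By Rolle's theorem, $G$ has at most $z_0+1$ positive zeroes, and $\Re E$ has at most $z_1+1$ zeroes in $\Delta_1$. Therefore $G$ has no zero in $\Delta_1$, while $\Re E$ changes sign there exactly $z_1+1$ times, an odd number. But $\Re E(b)=G(b)$ and $\Re E(c)=\frac12G(c)$ have the same sign. This contradiction proves (ii). $\Box$

\section{Lower bounds for the number of zeroes}

Since $\dim\A_n=3n+3$, one can always prescribe $3n+2$ zeroes. Below, a limit of normalized polynomials is understood along a subsequence, and $A_n$ denotes the coefficient of degree $n$ of a polynomial $A$.

\subsection{The saddle-loop case}

\noindent{\bf Proof of Theorem \ref{t2}.} It remains to find $3n+3$ zeroes for odd $n$. For $n=1$ this is \cite[Theorem 5]{GI}. Let $n\ge3$ be odd. Suppose that no non-zero $F$ has $3n+3$ distinct zeroes in $\Delta_0$, for any $a<0$. Then the function $F$ vanishing at given points $0<t_1<\dots<t_{3n+2}<b$ is unique up to a factor, and it depends continuously on $a$ and the $t_j$.

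Its derivative $f$ has at least $3n+2$ zeroes in $\Delta_0$. By Proposition \ref{p1}(i), $g_\infty\ne0$ and the zeroes of $f$ in $\Delta_-$ are simple. Moreover $f(0)\ne0$. Otherwise the same proposition shows that the $t_j$ are simple zeroes of $F$, and adding a small multiple of $I_0$ creates one more zero near $0$. Consequently the number $m$ of sign changes of $f$ on $\Delta_-$ is locally constant, hence constant. We shall show both that $m>0$ and that $m=0$.

\medskip
{\em The number $m$ is positive.} Suppose that $m=0$, and fix $a$. Expand $F$ in the scale $1,\ u\log u,\ u,\ u^2\log u,\ldots$, where $u=b-t$. Let the points $t_j$ tend to $b$ one after another, taking each time a limit of normalized functions. Each step kills the next coefficient of the expansion, since otherwise zeroes could not approach $b$. We end with a non-zero $F$ whose first $3n+2\ge2n+4$ coefficients vanish, and whose derivative does not change sign on $\Delta_-$. By (\ref{log}), $G_1=O(u^{n+3})$, so $g_1^{(n+1)}(b)=0$. This contradicts (\ref{der}).

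\medskip
{\em The number $m$ is zero.} Take an analytic family of quartics $V$ with $b=1$ and $c=1+\eta$, which is even for $\eta=0$. Let $t_j$ be the points $1-\eta,\,1-2\eta,\ldots,1-(3n+2)\eta$. Let $\xi_1<\xi_2$ be the points of maximum of $V$, and put $t=1-\eta s$. By (\ref{log}), there are multiples $P_0,P_1,P_2$ of $(x-\xi_1)(\xi_2-x)$, $\xi_2-x$ and $x-\xi_1$ whose integrals $f$ satisfy
$$f_0=1+O(\eta\ell),\qquad f_1=\ell-\log s+O(\eta\ell),\qquad f_2=\ell-\log(s+1)+O(\eta\ell),$$
locally uniformly in $s\notin(-\infty,0]$. Here $\ell=-\log\eta+{\rm const}$. Write
$$P=A(s)(P_1-\ell P_0)+B(s)(P_2-\ell P_0)+C(s)P_0,$$
with the coefficient vector of $(A,B,C)$ of norm one. As $\eta\to0$, $f$ tends to the non-zero function $C-A\log s-B\log(s+1)$, which has at least $3n+1$ positive zeroes. If $A_n+B_n=C_n=0$ in the limit, this function is $O(s^{n-1/2})$ and its imaginary part has at most $2n$ sign changes. Lemma \ref{l1} would then allow only $3n$ zeroes. Hence
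$$\rho=|A_n+B_n|+|C_n-\ell(A_n+B_n)|\ge{\rm const}/\ell .$$

In the variable $t$,
$$\eta^nP=(1-t)^n\big[A_nP_1+B_nP_2+(C_n-\ell(A_n+B_n))P_0\big]+O(\eta\ell).$$
For $\eta=0$ we have $f_1=f_2$ by symmetry. So $f_1-f_2$ is $O(\eta(1+|t|)^{1/4})$ on $(-\infty,0]$ and, by (\ref{log}), $O(\eta/(1-t))$ on $[0,1-\eta]$. It follows that $\eta^nf/\rho\to(1-t)^n\hat f$, where $\hat f$ is the integral $f$ of a non-zero even polynomial of degree at most two, for the even quartic. The convergence is uniform on $(-\infty,0]$ after division by $(1+|t|)^{n+1/4}$. Also, $F(1-\eta)=0$ gives $\int_0^1(1-t)^n\hat f\,dt=0$.

Thus $\hat f$ has a zero in $(0,1)$. It is not a multiple of $J$, so it has exact order $|t|^{1/4}$ at infinity. Its determinant $W$ is constant, and Lemma \ref{l1} for $\hat f/J$ shows that it has no other zero. Hence $f$ does not vanish on $\Delta_-$ for small $\eta$, that is, $m=0$. This contradiction proves the theorem. $\Box$

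\subsection{The exterior eight-loop case}

Near $0$ we have $e=\varphi-\frac1\pi f\log(-t)$ and $g=\varphi-\frac1\pi f\log t$, with $\varphi$ holomorphic. As in Roussarie \cite{R}, we use the coefficients of the expansion
$$E=\epsilon_0+\epsilon_1|t|\log\tfrac1{|t|}+\epsilon_2|t|+\epsilon_3t^2\log\tfrac1{|t|}+\ldots,\qquad t\to0^- .$$
The conditions $\epsilon_1=\dots=\epsilon_l=0$ mean that $\varphi=O(t^j)$ and $f=O(t^k)$, where $j=[l/2]$ and $k=l-j$.

\begin{lemma}\label{l2}
If $P\ne0$ and $\epsilon_1=\dots=\epsilon_l=0$ with $l\ge3n+2$, then $l=3n+2$ and $g$ has no positive zeroes.
\end{lemma}

\noindent{\bf Proof.} We have $W\not\equiv0$, since otherwise $f/J=g/K$ would be a non-zero polynomial of degree at most $n<k$. Let $W$ have $\mu$ zeroes in $\Delta_-$, and let $g$ have $z$ positive zeroes. Note that $W=O(t^j)$ at $0$. Lemma \ref{l1} for $W$ and for $g/(Kt^k)$ gives
\begin{equation}\label{low}
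j+\mu\le2n+1,\qquad z+k\le n+1+\mu .
\end{equation}
Hence $z+l\le3n+2$. $\Box$

\medskip
So the $3n+2$ equations $\epsilon_1=\dots=\epsilon_{3n+2}=0$ are independent. Their solution $P^*$ is unique up to a factor and depends analytically on $a$. We choose its sign so that $g>0$ on $(0,\infty)$. From now on $j=[3n/2]+1$ and $k=3n+2-j$.

\begin{lemma}\label{l3}
For $P=P^*$, the coefficient $\epsilon_0=G(0)$ takes both signs as $a$ runs over $(\frac89,1)$.
\end{lemma}

\noindent{\bf Proof.} {\em Near the cuspidal loop.} Take $V=\eta x^2+x^3-x^4$ with $\eta\to0^+$. The polynomial $r$ is zero for $P=x-2x^2$, and is a non-zero constant independent of $\eta$ for $P=x^2$. Put $t=\eta^3s$ and write
$$P^*=\eta^{1/2}A(s)+B(s)x^2+\eta^{-1/2}C(s)(x-2x^2),$$
with the coefficient vector of norm one. The substitution $x=\eta\xi$ shows that $f$ and $g_1$ tend to the corresponding integrals of $(A+C\xi)\,d\xi/\sqrt{\pm(s-\xi^2-\xi^3)}$, while $r={\rm const}\cdot B$. The functions $\eta^{1/2}J$ and $\eta^{1/2}K$ converge too, and their limits have order $s^{-1/6}$ at infinity. The limit of $(f,g_1,r)$ is not zero. It satisfies (\ref{jump}) with $c=\infty$, and the same vanishing conditions at $0$.

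If $C_n=0$ in the limit, then $W=O(s^{n-1/6})$ and $g/K=O(s^{n+1/6})$. The proof of Lemma \ref{l2} then gives (\ref{low}) with $2n$ in place of $2n+1$, which contradicts $j+k=3n+2$. Thus $\eta^{3n+1/2}P^*\to C_nt^n(x-2x^2)\ne0$. In this normalization $r\to0$ and $b\to0$, and the positive function $g$ has a non-zero limit. Therefore
$$G(0)=-\int_0^bg_1\,dt-\frac12\int_0^c(g-r)\,dt<0$$
for some small $\eta$.

\medskip
{\em Near the symmetric eight-loop.} Take $b=1$ and $c=1+\eta$ as in Section 4.1. The function $\tilde W=f\tilde K-g\tilde J$ has the form (\ref{W}) with $\tilde K$ in place of $K$. The pair $(f,g)$ is a constant multiple of $W\cdot(\tilde J,\tilde K)-\tilde W\cdot(J,K)$. Normalize $P^*$ so that the maximum of $|W|+|\tilde W|$ on $|t-1|=\frac12$ is one.

The moments $\int_b^c(s-1)^lrK\,ds$, $0\le l\le n$, are then bounded. Since $\deg r\le n$, this implies $\int_b^c|r|=O(\eta^{-n})$, so the higher moments of $rK$ and $r\tilde K$ tend to zero. Hence $W$ and $\tilde W$ tend to rational functions whose only finite pole is at $1$, of order at most $n+1$.

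The pair $(f,g)$ therefore has a non-zero limit, with the same behavior at $0$ and at infinity. In the limit, $g\ge0$ is holomorphic at $1$, and $f+\frac g{2\pi}\log(1-t)$ has there a pole of order at most $n+1$. The Wronskian $f'g-fg'$ is a non-zero rational function. It is $O(t^{3n+1})$ at $0$ and $O(t^{2n-1})$ at infinity, and its pole at $1$ has order at most $n+2$. So it equals ${\rm const}\cdot t^{3n+1}(1-t)^{-n-2}$.

Consequently $f$ and $g$ solve Riemann's equation with exponents $j,k$ at $0$, exponents $0,-n-1$ at $1$, and orders of growth $n\pm\frac14$ at infinity. Thus $g$ is a positive multiple of
$$t^j\,{}_2F_1(j-n-\tfrac14,\,j-n+\tfrac14;\,n+2;\,1-t).$$
By Barnes' formula, for $-j<\Re z<-n-\frac14$,
$$\int_0^\infty t^{z-1}g\,dt=C\,\Gamma(z+j)\,\Gamma(z+k)\,\Gamma(-z-n-\tfrac14)\,\Gamma(-z-n+\tfrac14),\qquad C>0 .$$
The expansion of $G$ at infinity has no constant term, so $-G(0)$ is the value at $z=1$ of the analytic continuation of this integral. Since $\Gamma(-n-\frac54)\Gamma(-n-\frac34)<0$, we get $G(0)>0$ in the limit, and hence for some small $\eta$. $\Box$

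\medskip
\noindent{\bf Proof of Theorem \ref{t3}.} Only the lower bound remains. By Lemma \ref{l3}, $\epsilon_0(P^*)$ changes sign at some $a=a^*$. For this value $G=O(t^{j+1}\log t)$ at $0$. Apply Lemma \ref{l1} to $G/t^{j+3/2}$, whose imaginary part on $\Delta_-$ is $\pm E/|t|^{j+3/2}$. It shows that $E$ has at least $j-n-\frac34$ sign changes on $\Delta_-$, hence at least $[n/2]+1$. These persist under small perturbations.

The map $(a,P)\mapsto(\epsilon_0,\dots,\epsilon_{3n+2})$ sends each neighborhood of $(a^*,P^*)$ onto a neighborhood of the origin. Indeed, $\epsilon_1,\dots,\epsilon_{3n+2}$ can be prescribed for every $a$ by Lemma \ref{l2}, and then $\epsilon_0$ can be prescribed by the intermediate value theorem. Choose these coefficients with alternating signs and with
$$0<|\epsilon_0|\ll|\epsilon_1|\ll\dots\ll|\epsilon_{3n+2}|\ll1 .$$
This creates $3n+3$ further sign changes near $0$. The total is $[7n/2]+4$. $\Box$

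\medskip
\noindent{\bf Proof of Theorem \ref{t1}.} The first non-zero $M_k$ lies in $\A_1$, so the upper bounds follow from $N_s(1)=6$ and $N_e(1)=7$. Six limit cycles in the saddle-loop case were found in \cite{GI}. In the exterior eight-loop case we have just constructed an element of $\A_1$ with seven sign changes. It is the function $M_2$ of a cubic perturbation with $M_1\equiv0$, and this perturbation has seven limit cycles for small $\varepsilon\ne0$. $\Box$

\end{document}
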